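\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\CC{{\mathcal C}}
\def\EF{Ehrenfeucht-Fra\"\i{}ss\'e}
\begin{document}
\title{First order convergence, roots and dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ne\v set\v ril and Ossona de Mendez asked whether a first order convergent sequence of graphs
can be rooted so that it converges to its limit rooted at a prescribed vertex.
This is known to be false in general, but true for almost all vertices and for algebraic vertices.
We show that it is true for all vertices and all sequences from a hereditary class of graphs
if and only if the class is dependent (NIP).
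For arbitrary sequences, we give a sufficient condition on the vertex that extends both known positive results.
We also show that the exceptional vertices cannot always be avoided by changing the limit and passing to a subsequence.
\end{abstract}

\section{Introduction}
\label{sec-intro}

First order convergence was introduced by Ne\v set\v ril and Ossona de Mendez~\cite{NO}
as a common framework for limits of dense graphs and of graphs with bounded degree;
see~\cite{Lov} for these two theories.
The {\em Stone pairing} $\langle\psi,G\rangle$ of a first order formula $\psi$ and a finite graph $G$
is the probability that $\psi$ holds when its free variables are assigned independent uniformly random vertices.
A sequence $(G_n)_{n\in\NN}$ of finite graphs is {\em (first order) convergent}
if $\langle\psi,G_n\rangle$ converges for each $\psi$.
A {\em modeling} is a graph $M$ on a probability space such that
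all first order definable sets of tuples belong to the product $\sigma$-algebras.
Stone pairings make sense for modelings too, and
$M$ is a {\em limit} of $(G_n)_{n\in\NN}$ if $\langle\psi,G_n\rangle\to\langle\psi,M\rangle$ for each $\psi$.

We write $(G,\bar v)$ for $G$ rooted at a tuple $\bar v$ of its vertices.
Given a sequence $(G_n)_{n\in\NN}$ with a limit $M$, we call a tuple $\bar v$ of vertices of $M$ {\em rootable}
if there are tuples $\bar v_n$ in $G_n$ such that $(M,\bar v)$ is a limit of $(G_n,\bar v_n)_{n\in\NN}$.
The following question was posed in~\cite{NO}.

\begin{problem}
\label{prob}
Is every vertex of a limit modeling of a convergent sequence rootable?
\end{problem}

Christofides and Kr\'al'~\cite{CK} constructed a counterexample, and they proved that the exceptions are rare.

\begin{theorem}[\cite{CK}]
\label{thm-ck}
If a modeling $M$ is a limit of a convergent sequence and $d\in\NN$, then almost every $d$-tuple of vertices of $M$ is rootable.
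\end{theorem}

Theorem~\ref{thm-ck} gives no information on a particular vertex of measure zero, such as the center of a star.
Hartman, Hons and Ne\v set\v ril~\cite{HHN} showed that every {\em algebraic} vertex,
i.e., every member of a finite definable set, is rootable.
They also found a convergent sequence that has no convergent rooting inside a certain non-empty definable set, and
they asked whether this can happen in a nowhere dense class.

We settle Problem~\ref{prob} for every {\em hereditary} class of graphs, i.e., every class closed under induced subgraphs.
A formula $\varphi(\bar x;\bar y)$ {\em shatters} a set $X$ of tuples in a graph
if each subset of $X$ equals $\{\bar a\in X:\varphi(\bar a;\bar v)\}$ for some tuple $\bar v$.
A class is {\em dependent} (or NIP) if, for each formula, the sets that it shatters in the graphs of the class have bounded size.
Nowhere dense classes and classes of bounded twin-width are examples, see~\cite{AA,DMT}.

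\begin{theorem}
\label{thm-main}
The following are equivalent for every hereditary class $\CC$ of finite graphs.
\begin{enumerate}
\item[(i)] The class $\CC$ is dependent.
\item[(ii)] Every vertex of every limit modeling of a sequence from $\CC$ is rootable.
\item[(iii)] Every tuple of vertices of every limit modeling of a sequence from $\CC$ is rootable.
\item[(iv)] If a subsequence of a convergent sequence from $\CC$ has a convergent rooting,
then the whole sequence has a convergent rooting with the same limits of Stone pairings.
\end{enumerate}
The statement (i) implies the others even if $\CC$ is not hereditary.
\end{theorem}

The statement (iv) applies also to sequences with no limit modeling, and
it yields a negative answer to the question from~\cite{HHN} (Corollary~\ref{cor-hhn}).
A class closed under subgraphs is dependent if and only if it is nowhere dense~\cite{AA},
so Problem~\ref{prob} has a positive answer for such a class exactly when it is nowhere dense.
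In that case, and more generally for monadically stable classes,
every convergent sequence has a limit modeling by a result of Braunfeld, Ne\v set\v ril and Ossona de Mendez~\cite{BNO}.

The positive part of Theorem~\ref{thm-main} comes from a result that makes no assumption on the sequence.
In Section~\ref{sec-roots}, we define {\em tame} tuples by a condition on Vapnik-Chervonenkis entropy.
Algebraic vertices are tame, and so are all tuples in limits of sequences from a dependent class.

\begin{theorem}
\label{thm-tame}
Let a modeling $M$ be a limit of a convergent sequence and let $d\ge0$.
Almost every $d$-tuple $\bar w$ of vertices of $M$ has the following property:
the tuple $\bar w\bar v$ is rootable for every tuple $\bar v$ that is tame in $(M,\bar w)$.
In particular, every tame tuple of $M$ is rootable.
\end{theorem}

Theorem~\ref{thm-tame} contains both Theorem~\ref{thm-ck}, which is used in its proof, and the result on algebraic vertices.
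We do not claim that its condition is necessary for an individual tuple to be rootable.

The counterexample in~\cite{CK} uses a modeling whose degrees differ from those in the graphs, and
the one in~\cite{HHN} uses degrees that oscillate along the sequence.
One could thus hope that all vertices become rootable after choosing a suitable subsequence and a suitable limit.
This is not so.

\begin{theorem}
\label{thm-repair}
There is a convergent sequence of graphs that has a limit modeling, and such that
each of its limit modelings contains a vertex that is not rootable with respect to any subsequence.
\end{theorem}

The positive results are proved in Section~\ref{sec-roots}, and
their proofs work for any finite relational language.
Section~\ref{sec-counter} contains the rest of the proof of Theorem~\ref{thm-main}, which is specific to graphs,
and the proof of Theorem~\ref{thm-repair}.

\section{Notation}
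\label{sec-notation}

We refer to~\cite{EF} for \EF{} games and to~\cite{TZ} for basic model theory.
The set $\{1,\ldots,k\}$ is denoted by $[k]$, all formulas are first order, and {\em depth} means quantifier depth.
Up to equivalence, there are only finitely many formulas with given free variables and given depth.
Finite graphs are regarded as modelings with the uniform measure.
A formula for graphs with $m$ roots is written as $\varphi(\bar x;\bar y)$, where the $m$ variables $\bar y$ stand for the roots.
So, $\langle\varphi,(G,\bar v)\rangle$ is the probability that a random tuple $\bar a$ satisfies $\varphi(\bar a;\bar v)$.
Adding unused variables to $\bar x$ does not affect this number.
Since there are countably many formulas, every sequence of (rooted) graphs has a convergent subsequence.

Two vertices of a graph are {\em twins} if exchanging them is an automorphism.
This is an equivalence relation, it is defined by a formula of depth one, and we call its classes {\em twin classes}.

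\begin{lemma}
\label{lm-twins}
Let $\Gamma'$ be an induced subgraph of a (possibly infinite) graph $\Gamma$ that contains,
from each twin class of $\Gamma$, either all vertices or at least $q$ vertices.
If $\varphi$ has $p$ free variables and depth at most $q-p$,
then a $p$-tuple of vertices of $\Gamma'$ satisfies $\varphi$ in $\Gamma'$ if and only if it satisfies $\varphi$ in $\Gamma$.
\end{lemma}

\begin{proof}
In the \EF{} game, the duplicator answers each vertex by a vertex from the same twin class of $\Gamma$, respecting equalities.
This is possible until $q$ vertices have been played.
The resulting map extends to a product of exchanges of twins, so it is a partial isomorphism.
\end{proof}

\section{Every tame rooting is good}
\label{sec-roots}

Graphs and modelings in this section may already have some roots, which formulas can refer to.
Let $\Phi$ be a finite non-empty set of formulas $\varphi(\bar x;\bar y)$ with the same variables, and let $G$ be a modeling.
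The {\em profile} of a tuple $\bar v$ is the vector $P(\bar v)=(\langle\varphi,(G,\bar v)\rangle)_{\varphi\in\Phi}$.
We compare such vectors in the maximum norm.
A {\em sample} of size $N$ is a sequence $s=(\bar a_1,\ldots,\bar a_N)$ of tuples of the same length as $\bar x$;
in a random sample, all vertices are chosen independently.
The {\em trace} of $\bar v$ on $s$ is the zero-one matrix indexed by $\Phi\times[N]$ that lists the truth values of $\varphi(\bar a_i;\bar v)$.
The vector of the averages of its rows is denoted by $P_s(\bar v)$.

For a formula $\xi(\bar y)$, let $T(s)$ be the number of different traces on $s$ of the tuples satisfying $\xi$;
we set $T(s)=1$ if there is no such tuple. Define
$$h_N(\Phi,\xi,G)=\frac1N\,{\mathbb E}\ln T(s),$$
where $s$ is a random sample of size $N$.
Each of the finitely many events $T(s)=t$ is expressed by a formula.
Hence, $h_N(\Phi,\xi,G)$ is a linear combination of Stone pairings with coefficients independent of $G$.
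A tuple $\bar v$ of a modeling $M$ is {\em tame} if for every $\Phi$ and every $\varepsilon>0$,
there is a formula $\xi$ satisfied by $\bar v$ such that
$$\limsup_{N\to\infty}h_N(\Phi,\xi,M)<\varepsilon.$$

If $\xi$ has finitely many solutions, then $T(s)$ is bounded, so algebraic vertices are tame.
If no formula of $\Phi$ shatters more than $D$ tuples in $G$, then the Sauer-Shelah lemma gives $T(s)\le(N+1)^{D|\Phi|}$, and thus
\begin{equation}
h_N(\Phi,\xi,G)\le\frac{D|\Phi|\ln(N+1)}{N}\label{eq-sauer}
\end{equation}
for every $\xi$.
The bound on shattered sets is expressed by a sentence, so it passes to limits.
Therefore, all tuples in a limit of a sequence from a dependent class are tame.

The next lemma detects a tuple with a given profile by a single Stone pairing that does not involve the tuple.
Estimating profiles by counting inside a formula is an idea from~\cite{CK}, and
formulas that quantify over the root appear in~\cite{HHN}.
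The double sampling argument is due to Vapnik and Chervonenkis~\cite{VC};
its use for measures in dependent theories is standard~\cite{Sim}.

\begin{lemma}
\label{lm-sample}
Let $\Phi$ and $\xi$ be as above, let $u\in[0,1]^\Phi$ and $\delta>0$, and let $N$ satisfy
\begin{equation}
2|\Phi|e^{-\delta^2N/4}\le 1/8.\label{eq-N}
\end{equation}
There is a formula $\alpha$ such that the following holds for every modeling $G$:
\begin{itemize}
\item if some $\bar v$ satisfies $\xi$ and $\|P(\bar v)-u\|\le\delta$, then $\langle\alpha,G\rangle\ge7/8$, and
\item if $\langle\alpha,G\rangle>1/2$ and $h_{2N}(\Phi,\xi,G)\le\delta^2/64$, then $\|P(\bar v)-u\|\le4\delta$ for some $\bar v$.
\end{itemize}
\end{lemma}

\begin{proof}
The free variables of $\alpha$ form a sample $s$ of size $N$, and
$\alpha(s)$ says that some $\bar v$ satisfies $\xi$ and $\|P_s(\bar v)-u\|\le2\delta$.
The last condition is a finite disjunction over traces, so $\alpha$ is first order.
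For each fixed $\bar v$, Hoeffding's inequality and (\ref{eq-N}) give
\begin{equation}
{\mathbb P}\bigl(\|P_s(\bar v)-P(\bar v)\|>\delta\bigr)\le2|\Phi|e^{-2\delta^2N}\le1/8.\label{eq-hoeff}
\end{equation}
This proves the first assertion.

For the second, let $s$ and $s'$ be samples of size $N$, and
let $\beta(s,s')$ be the formula saying that some $\bar v$ satisfies $\xi$ and $\|P_s(\bar v)-P_{s'}(\bar v)\|>\delta$.
We claim that $\langle\beta,G\rangle\le1/4$.
Let $T$ be the number of traces on the concatenation of $s$ and $s'$.
As ${\mathbb E}\ln T\le\delta^2N/32$, Markov's inequality shows that $T>e^{\delta^2N/4}$ with probability at most $1/8$.
Now exchange the $i$-th tuples of $s$ and $s'$ with probability $1/2$, independently for each $i\in[N]$.
This changes neither the distribution of $(s,s')$ nor the value of $T$.
Fix the samples before the exchanges, one of the $T$ traces and one $\varphi\in\Phi$.
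After the exchanges, the corresponding coordinate of $P_s-P_{s'}$ is an average of $N$ independent variables with mean zero and values in $[-1,1]$.
Its absolute value exceeds $\delta$ with probability at most $2e^{-\delta^2N/2}$.
The union bound yields
$$\langle\beta,G\rangle\le\frac18+e^{\delta^2N/4}\cdot2|\Phi|e^{-\delta^2N/2}\le\frac14.$$

Since $\langle\alpha,G\rangle>1/2$, Fubini's theorem provides a sample $s$ satisfying $\alpha$
such that $\beta(s,s')$ holds for a random $s'$ with probability less than $1/2$.
Let $\bar v$ be a witness for $\alpha(s)$.
By (\ref{eq-hoeff}), there is $s'$ such that $\beta(s,s')$ fails and $\|P_{s'}(\bar v)-P(\bar v)\|\le\delta$.
Hence,
$$\|P(\bar v)-u\|\le\|P(\bar v)-P_{s'}(\bar v)\|+\|P_{s'}(\bar v)-P_s(\bar v)\|+\|P_s(\bar v)-u\|\le4\delta.\qedhere$$
\end{proof}

We can now prove the main result of this section.

\begin{theorem}
\label{thm-roots}
Let $(G_n)_{n\in\NN}$ be a convergent sequence of (possibly rooted) graphs.
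\begin{enumerate}
\item[(a)] If a modeling $M$ is its limit, then every tame tuple of $M$ is rootable.
\item[(b)] If the graphs $G_n$ belong to a dependent class and a subsequence has a convergent rooting at $m$-tuples,
then the whole sequence has a convergent rooting at $m$-tuples with the same limits of Stone pairings.
\end{enumerate}
\end{theorem}

\begin{proof}
In both parts, we are given a target value $u_\varphi$ for each formula $\varphi(\bar x;\bar y)$.
It is $\langle\varphi,(M,\bar v)\rangle$ for the tame tuple $\bar v$ in (a), and the limit along the rooted subsequence in (b).
It suffices to show, for each finite $\Phi$ and each $\delta>0$, that
all but finitely many $G_n$ contain a tuple whose profile is within $4\delta$ of $u=(u_\varphi)_{\varphi\in\Phi}$.
Indeed, enumerate the formulas and apply this to the first $j$ of them with $\delta=1/j$.
We obtain thresholds $n_1<n_2<\cdots$, and we root $G_n$ at the tuple given by the largest $j$ with $n_j\le n$.

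In (a), choose $\xi$ satisfied by $\bar v$ and $N$ satisfying (\ref{eq-N}) such that $h_{2N}(\Phi,\xi,M)<\delta^2/64$.
The formula $\alpha$ from Lemma~\ref{lm-sample} has $\langle\alpha,M\rangle\ge7/8$.
By convergence, $\langle\alpha,G_n\rangle>1/2$ and $h_{2N}(\Phi,\xi,G_n)<\delta^2/64$ for all large $n$, and
the second assertion of the lemma gives the required tuple.

In (b), let $\xi$ be always true.
By (\ref{eq-sauer}), there is $N$ satisfying (\ref{eq-N}) such that $h_{2N}(\Phi,\xi,G_n)\le\delta^2/64$ for all $n$.
The first assertion of Lemma~\ref{lm-sample} gives $\langle\alpha,G_n\rangle\ge7/8$ for infinitely many $n$.
Since the sequence converges, $\langle\alpha,G_n\rangle>1/2$ for all large $n$, and the second assertion applies again.
\end{proof}

Theorem~\ref{thm-roots} shows that (i) implies (ii), (iii) and (iv) in Theorem~\ref{thm-main}.
To get Theorem~\ref{thm-tame}, use Theorem~\ref{thm-ck} to find tuples $\bar w_n$ such that $(G_n,\bar w_n)$ converges to $(M,\bar w)$, and
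apply Theorem~\ref{thm-roots}(a) to this rooted sequence.
We also obtain the answer to the question of Hartman, Hons and Ne\v set\v ril.

\begin{corollary}
\label{cor-hhn}
Let $(G_n)_{n\in\NN}$ be a convergent sequence from a dependent class, e.g., from a nowhere dense class.
If a formula $\xi(y)$ has a solution in each $G_n$, then there are solutions $v_n$ such that $(G_n,v_n)_{n\in\NN}$ converges.
\end{corollary}

\begin{proof}
Root each $G_n$ at any solution, take a convergent subsequence and apply Theorem~\ref{thm-roots}(b).
All but finitely many of the resulting roots satisfy $\xi$, and we replace the others.
\end{proof}

\section{Counterexamples}
\label{sec-counter}

We now show that (ii) and (iv) fail in every hereditary class that is not dependent.
A counterexample to (ii) must have a limit modeling, so we begin with a general way of obtaining one.
That models generated by real-indexed indiscernibles carry a Borel structure is known
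from the Borel model theory of Friedman, see~\cite{Ste}; we include the argument.

Call a sequence $(G_n)_{n\in\NN}$ {\em homogeneous} if each $G_n$ has disjoint vertex sets $X_{n,1},\ldots,X_{n,\ell_n}$ of equal size
with the following properties:
\begin{itemize}
\item $\ell_n\to\infty$, and the fraction of the vertices of $G_n$ outside these sets tends to zero, and
\item every formula $\varphi(x_1,\ldots,x_p)$, $p\ge0$, has the same truth value for all sufficiently large $n$ and
all tuples in $X_{n,i_1}\times\cdots\times X_{n,i_p}$ with $i_1<\cdots<i_p$.
\end{itemize}
If this value is true, we say that $\varphi(x_1,\ldots,x_p)$ is {\em generic}.

\begin{lemma}
\label{lm-modeling}
Every homogeneous sequence converges and has a limit modeling $M$ on a standard Borel space.
If $\psi(x;y)$ is a formula such that $\exists y\bigwedge_{i\in[k]}\psi(x_i;y)$ is generic for every $k$,
then $M$ can be chosen to contain a vertex $v$ with $\langle\psi,(M,v)\rangle=1$.
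\end{lemma}

\begin{proof}
With probability tending to one, $p$ random vertices of $G_n$ lie in $p$ different sets $X_{n,i}$, and their order is then uniformly random.
Hence,
\begin{equation}
\lim_{n\to\infty}\langle\varphi,G_n\rangle=
\frac1{p!}\bigl|\{\pi:\varphi(x_{\pi(1)},\ldots,x_{\pi(p)})\mbox{ is generic}\}\bigr|,\label{eq-limit}
\end{equation}
where $\pi$ ranges over the permutations of $[p]$.

If no $\psi$ is given, let $\psi$ be always true.
By compactness, there is a graph with vertices $v,e_1,e_2,\ldots$ such that
increasing tuples of the $e_i$ satisfy all generic formulas and $\psi(e_i;v)$ holds for all $i$;
each finite part of these requirements is met in some $G_n$.
Name $v$ by a constant and add countably many Skolem functions.
By~\cite[Lemma 5.1.3]{TZ}, some elementarily equivalent structure contains a sequence $(e_t)_{t\in(0,1)}$
that meets the same requirements and is order indiscernible in the expanded language.
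Let $M$ be the substructure generated by this sequence.
It is an elementary substructure because of the Skolem functions.

Enumerate the terms as $\tau_0,\tau_1,\ldots$, where $\tau_0(x_1)=x_1$ and $\tau_j$ has variables $x_1,\ldots,x_{p_j}$.
Let $\Delta_j$ be the set of increasing $p_j$-tuples from $(0,1)$.
Define a map $g$ from the disjoint union of the sets $\Delta_j$ onto $M$ by
$g(t_1,\ldots,t_{p_j})=\tau_j(e_{t_1},\ldots,e_{t_{p_j}})$.
By indiscernibility, whether the image of a point of $\Delta_{j_1}\times\cdots\times\Delta_{j_p}$ satisfies a given formula
depends only on the inequalities between its real coordinates.
So, the set of such points is semialgebraic.
This applies in particular to the relation $g(\bar t)=g(\bar t')$.
Every semialgebraic equivalence relation has a semialgebraic set of representatives~\cite[Chapter 6]{vdD}.
Thus, there are semialgebraic sets $\Omega_j\subseteq\Delta_j$ that $g$ maps bijectively onto $g(\Delta_j)\setminus\bigcup_{i<j}g(\Delta_i)$.
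Identify $M$ with the disjoint union of the sets $\Omega_j$, which is a standard Borel space.
Every definable set is then a countable union of semialgebraic sets, and so it is Borel.

The vertices $e_t$ are distinct, so $\Omega_0=(0,1)$. Give $M$ the Lebesgue measure on $\Omega_0$.
Then $\langle\varphi,M\rangle$ equals the right side of (\ref{eq-limit}) for each $\varphi$, and $\langle\psi,(M,v)\rangle=1$.
\end{proof}

The next definition isolates what we need from the class.
A formula $\psi(x;y,z_1,\ldots,z_d)$ is a {\em selector} for $\CC$ if for every $k$, there is $K$ such that for every $N\ge k$ there exist
\begin{itemize}
\item a graph $\Gamma$ with finitely many twin classes, all of whose finite induced subgraphs belong to $\CC$, and
\item distinct vertices $u_1,\ldots,u_N,w_1,\ldots,w_d$ of $\Gamma$, each in an infinite twin class,
with $u_1,\ldots,u_N$ in different twin classes,
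\end{itemize}
such that the sets $S(y)=\{i\in[N]:\Gamma\models\psi(u_i;y,\bar w)\}$, $y\in V(\Gamma)$, satisfy the following:
\begin{enumerate}
\item[(S1)] each $k$-element subset of $[N]$ is contained in some $S(y)$, and
\item[(S2)] each $S(y)$ has at most $K$ elements.
\end{enumerate}
We refer to $w_1,\ldots,w_d$ as the {\em parameters}.

We find selectors using the unavoidable induced subgraphs identified by Dreier, M\"ahlmann and Toru\'nczyk~\cite{DMT}.
For $r\ge1$, the {\em star $r$-crossing} of order $n$ has vertices $a_i$, $b_j$ and $c_{i,j,t}$ for $i,j\in[n]$ and $t\in[r]$, and
it is the union of the paths $a_ic_{i,j,1}\cdots c_{i,j,r}b_j$.
The {\em clique $r$-crossing} is obtained from it by making the neighborhood of each $a_i$ and of each $b_j$ a clique.
The {\em half-graph $r$-crossing} is obtained instead by adding the edges $a_ic_{i',j,1}$ for $i<i'$ and $b_jc_{i,j',r}$ for $j<j'$.
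The {\em layers} of a crossing are $L_0=\{a_i\}$, $L_t=\{c_{i,j,t}\}$ for $t\in[r]$, and $L_{r+1}=\{b_j\}$.
If $F$ is a symmetric zero-one matrix indexed by $0,\ldots,r+1$,
the {\em $F$-flip} complements the adjacency of each two distinct vertices $x\in L_s$ and $x'\in L_t$ with $F_{st}=1$.
The {\em comparability grid} of order $n$ has the vertex set $[n]^2$, and
distinct vertices $(i,j)$ and $(i',j')$ are adjacent if $(i-i')(j-j')\ge0$.

A class is {\em monadically dependent} if it stays dependent when its graphs are equipped with any finite number of arbitrary unary predicates.
(The definition by transductions used in~\cite{DMT} is equivalent by~\cite{BS}.)
Such a class is in particular dependent, and the converse holds for hereditary classes~\cite{BL}.

\begin{theorem}[\cite{DMT}]
\label{thm-dmt}
A class of graphs is monadically dependent if and only if for every $r\ge1$, there is $n$ such that
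no graph in the class contains, as an induced subgraph,
a flip of the star, clique or half-graph $r$-crossing of order $n$, or the comparability grid of order $n$.
\end{theorem}

The next two lemmas use twins to undo flips and to mark vertices, in the spirit of the hardness proofs in~\cite{DMT}.

\begin{lemma}
\label{lm-selector}
Every hereditary class $\CC$ that is not dependent has a selector.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm-dmt} and the pigeonhole principle, $\CC$ contains either all comparability grids,
or the $F$-flips of the $r$-crossings of all orders for a fixed $r$, a fixed $F$ and one of the three kinds.
Given $k$ and $N$, let $S_1,\ldots,S_J$ be the $k$-element subsets of $[N]$.

Suppose first that $\CC$ contains flips of crossings.
Adjacency in a crossing depends only on the order of the indices,
so $\CC$ contains all finite induced subgraphs of the $F$-flip of the crossing with indices $i,j\in\ZZ$.
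Let $H$ be the subgraph of this crossing, before the flip, induced by
\begin{itemize}
\item the vertices $a_1,\ldots,a_N$, $b_1,\ldots,b_J$, and $c_{i,j,t}$ with $j\in[J]$, $i\in S_j$ and $t\in[r]$,
\item for each $i\in[N]$, an infinite set $U_i$ of vertices $c_{i,j,1}$ with $j<0$,
\item the sets $W_0=\{a_i:i>N\}$ and $W_{r+1}=\{b_j:j>J\}$,
\item for each $t\in[r]$, an infinite set $W_t$ of vertices $c_{i,j,t}$ with $i,j<0$, and
\item in the half-graph case only, an infinite set $U'$ of vertices $c_{i,J,r}$ with $i<0$,
\end{itemize}
where no negative index is used for two different vertices.
Let $\Gamma$ be the $F$-flip of $H$.
The vertices of the sets $W_t$ are isolated in $H$.
Each of the sets $U_i$, $W_t$ and $U'$ consists of twins of $H$ and lies in one layer, so it consists of twins of $\Gamma$.
Hence, $\Gamma$ has finitely many twin classes.
Choose $u_i\in U_i$ and $w_t\in W_t$.
If $i<i'$, then $a_{i'}$ is adjacent to exactly one of $u_i$ and $u_{i'}$, both in $H$ and in $\Gamma$, so these are not twins.

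A vertex $x\in L_s$ different from $w_0,\ldots,w_{r+1}$ is adjacent to $w_t$ in $\Gamma$ if and only if $F_{st}=1$.
Thus, the row of $F$ belonging to the layer of any vertex can be read from its adjacencies and equalities to $w_0,\ldots,w_{r+1}$.
As $F$ is symmetric, the entry $F_{st}$ is determined by the contents of the rows $s$ and $t$.
It follows that the adjacency of $H$ is defined in $\Gamma$ by a formula with the parameters $w_0,\ldots,w_{r+1}$, and this formula depends only on $F$.
We may therefore describe $\psi$ in terms of $H$.

{\em Star and clique crossings.}
Set $\rho=r+1$ in the star case and $\rho=r$ in the clique case.
Let $\psi$ say that the distance between $x$ and $y$ in $H$ is at most $\rho+1$.
For $i\in[N]$, let $R_i$ consist of $a_i$ and all vertices of $H$ of the form $c_{i,j,t}$.
Every edge leaving $R_i$ joins a vertex $c_{i,j,r}$ with $i\in S_j$ to $b_j$ or to a vertex $c_{i',j,r}$.
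The distance from $u_i$ to such a vertex $c_{i,j,r}$ inside $R_i$ is $\rho$.
Hence, $S_j\subseteq S(b_j)$.
Moreover, if $i\in S(y)$, then either $y\in R_i$, or $y$ is $b_j$ or $c_{i',j,r}$ for some $j$ with $i\in S_j$.
The vertex $y$ determines $i$ in the former case and $j$ in the latter, so $|S(y)|\le k+1$.

{\em Half-graph crossings.}
Take two more parameters $w_A\in U_N\setminus\{u_N\}$ and $w_B\in U'$.
Their neighborhoods in $H$ are $A=\{a_1,\ldots,a_N\}$ and $B=\{b_1,\ldots,b_J\}$, respectively.
Let $\psi$ say that $y$ has a neighbor in $B$ and that there is a walk $y_1\cdots y_r$ in $H$
such that $y_1$ has the same neighbors in $A$ as $x$, and $y_r$ has the same neighbors in $B$ as $y$.
If $y$ has a neighbor in $B$, then its neighbors in $B$ are $b_1,\ldots,b_j$ for some $j\in[J]$.
For $x=u_i$, the walk must start at a vertex of $L_1$ with the first index $i$ and end at a vertex of $L_r$ with the second index $j$.
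All edges of $H$ join consecutive layers, so the walk must be $c_{i,j,1}\cdots c_{i,j,r}$, which is present in $H$ exactly when $i\in S_j$.
Consequently, the non-empty sets $S(y)$ are precisely $S_1,\ldots,S_J$.

{\em Comparability grids.}
Let $\Gamma$ be the graph on the following points of the plane, with two points adjacent if they are comparable in the coordinatewise order:
\begin{itemize}
\item $a_i=(i,-i)$ for $i\in[N]$, $b_j=(-j,j)$ for $j\in[J]$, and $c_{i,j,1}=(i,j)$ for $i\in S_j$,
\item the sets $U_i=\{(i+t,0):0<t<1\}$ for $i\in[N]$, and
\item the sets $W_A=\{(N+1+t,-t):0<t<1\}$ and $W_B=\{(-t,J+t):0<t<1\}$.
\end{itemize}
Each finite induced subgraph of $\Gamma$ is an induced subgraph of a comparability grid, and
each of the sets $U_i$, $W_A$ and $W_B$ consists of twins.
Choose $u_i\in U_i$, $w_A\in W_A$ and $w_B\in W_B$.
The neighborhoods of $w_A$ and $w_B$ are again $A=\{a_1,\ldots,a_N\}$ and $B=\{b_1,\ldots,b_J\}$.
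The neighbors of $u_i$ in $A$ are $a_1,\ldots,a_i$, so no two of the vertices $u_i$ are twins.
The only vertices with neighbors in both $A$ and $B$ are the vertices $c_{i,j,1}$, and
these neighbors are $a_1,\ldots,a_i$ and $b_1,\ldots,b_j$.
Hence, for the formula from the previous case with $r=1$ and $H=\Gamma$,
the non-empty sets $S(y)$ are precisely $S_1,\ldots,S_J$.
\end{proof}

\begin{lemma}
\label{lm-parameters}
If a class has a selector, then it has a selector with no parameters.
\end{lemma}

\begin{proof}
Let $\psi$ be a selector with $d\ge1$ parameters, and let $q$ be its depth plus $d+2$.
Given $k$ and $N$, apply the definition with $k$ and $N+d$.
At most $d$ of the vertices $u_i$ are twins of a parameter; we keep $N$ of the others and call them $u_1,\ldots,u_N$.
Let $\Gamma'$ be an induced subgraph of $\Gamma$ that contains
\begin{itemize}
\item the entire twin classes of $u_1,\ldots,u_N$,
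\item from each twin class $C$ containing a parameter, exactly $q+\sum_{w_t\in C}2^{t-1}$ vertices, including the parameters in $C$, and
\item from each other twin class $C$, exactly $\min\{|C|,q\}$ vertices.
\end{itemize}
By Lemma~\ref{lm-twins}, both $\psi$ and the twin relation have the same meaning in $\Gamma'$ as in $\Gamma$.
The class of $w_t$ is the only twin class of $\Gamma'$ of size $q+s$ where $0<s<2^d$ and $2^{t-1}$ occurs in the binary expansion of $s$.
So, it is defined by a formula $\zeta_t$ depending only on $q$, $d$ and $t$.
Let $\psi'(x;y)$ say that $\psi(x;y,\bar z)$ holds for some distinct $z_1,\ldots,z_d$ satisfying $\zeta_1,\ldots,\zeta_d$, respectively.

There are at most $(q+2^d)^d$ such tuples $\bar z$, and
each is the image of $\bar w$ under an automorphism of $\Gamma'$ fixing $u_1,\ldots,u_N$.
Thus, $\psi'$ satisfies (S2) in $\Gamma'$ with the bound $(q+2^d)^dK$.
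Every vertex $y$ of $\Gamma$ outside $\Gamma'$ has a twin $y'$ in $\Gamma'$ different from all the vertices $u_i$ and $w_t$, and $S(y')=S(y)$.
Hence, $\psi'$ satisfies (S1) in $\Gamma'$ as well.
\end{proof}

The next theorem shows that outside dependent classes, the discrepancy at the root can be the largest possible.

\begin{theorem}
\label{thm-counter}
Let $\CC$ be a hereditary class that is not dependent.
There are sequences $(G_n)_{n\in\NN}$ and $(G'_n)_{n\in\NN}$ from $\CC$ with a common limit modeling $M$,
a vertex $v$ of $M$ and a formula $\psi(x;y)$ such that $\langle\psi,(M,v)\rangle=1$,
$$\lim_{n\to\infty}\max_{y\in V(G_n)}\langle\psi,(G_n,y)\rangle=0\quad\mbox{and}\quad
\lim_{n\to\infty}\max_{y\in V(G'_n)}\langle\psi,(G'_n,y)\rangle=1.$$
\end{theorem}

\begin{proof}
By Lemmas~\ref{lm-selector} and~\ref{lm-parameters}, $\CC$ has a selector $\psi(x;y)$ with no parameters.
Fix $n$, let $K$ be the bound for $k=n$, and set $\ell=n(K+1)$.
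Let $\Gamma_n$ be the graph from the definition of a selector for a sufficiently large $N$.
By Ramsey's theorem, we can renumber the vertices $u_i$ so that for each $p\le n$,
all increasing $p$-tuples from $u_1,\ldots,u_\ell$ satisfy the same formulas of depth at most $n$ in $\Gamma_n$.

Let $G_n$ be an induced subgraph of $\Gamma_n$ consisting of a set $X_{n,i}$ of $s$ vertices from the twin class of $u_i$ for each $i\in[\ell]$,
and of $\min\{|C|,2n\}$ vertices from each other twin class $C$.
Define $G'_n$ in the same way with $[n]$ in place of $[\ell]$.
We choose $s\ge2n$ so large that in both graphs, the fraction of the vertices outside the sets $X_{n,i}$ is at most $1/n$.
Both graphs are finite and belong to $\CC$.
By Lemma~\ref{lm-twins}, they agree with $\Gamma_n$ on formulas with at most $n$ free variables and depth at most $n$.
Also, every tuple in $X_{n,i_1}\times\cdots\times X_{n,i_p}$ with $i_1<\cdots<i_p$
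is the image of $(u_{i_1},\ldots,u_{i_p})$ under an automorphism of $\Gamma_n$.

Let $n$ exceed the depth of $\psi$.
If $y$ is not a twin of $u_i$, then $\psi(x;y)$ holds either for all or for no $x\in X_{n,i}$, according to whether $i\in S(y)$.
By (S2), every vertex $y$ of $G_n$ therefore satisfies
$$\langle\psi,(G_n,y)\rangle\le\frac{K+1}{\ell}+\frac1n=\frac2n.$$
By (S1), the formula $\exists y\bigwedge_{i\in[n]}\psi(x_i;y)$ holds on $X_{n,1}\times\cdots\times X_{n,n}$ in $\Gamma_n$, and hence in $G'_n$.
A witness $y$ in $G'_n$ is a twin of at most one $u_i$, so $\langle\psi,(G'_n,y)\rangle\ge(1-1/n)^2$.

Finally, pass to a subsequence of the indices $n$ along which
the truth value of each formula $\varphi(x_1,\ldots,x_p)$ at $(u_1,\ldots,u_p)$ in $\Gamma_n$ is eventually constant.
The sequence that alternates between $G_n$ and $G'_n$ is then homogeneous, and
$\exists y\bigwedge_{i\in[k]}\psi(x_i;y)$ is generic for every $k$ by (S1).
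Lemma~\ref{lm-modeling} provides $M$ and $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We have seen that (i) implies (ii), (iii) and (iv).
Suppose that (i) fails and apply Theorem~\ref{thm-counter}.
The vertex $v$ is not rootable with respect to $(G_n)_{n\in\NN}$, so (ii) and (iii) fail.
The sequence $G_1,G'_1,G_2,G'_2,\ldots$ converges, and
a subsequence of $(G'_n)_{n\in\NN}$ has a convergent rooting in which the Stone pairing of $\psi$ tends to one.
No rooting of the whole sequence has this property, so (iv) fails too.
\end{proof}

It remains to prove Theorem~\ref{thm-repair}.
We use a random construction with extension properties, as in~\cite{HHN}, and
the known fact that quasirandom graphs have no limit modeling, cf.~\cite{NO}.
The quasirandom graph will become visible only after a root is chosen.

\begin{proof}[Proof of Theorem~\ref{thm-repair}]
Let $A$ and $B$ be disjoint sets of size $n$, and let $Q_b$, $b\in B$, be independent uniformly random graphs on $A$.
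The graph $G_n$ consists of $A$, $B$, a set $X_a$ of $n^2$ leaves attached to each $a\in A$, and
a vertex $c_{aa'}$ for each pair of distinct $a,a'\in A$.
The neighbors of $c_{aa'}$ are $a$, $a'$ and those $b\in B$ for which $aa'$ is an edge of $Q_b$. There are no other edges.
With probability one, the following holds for every $q$ and all sufficiently large $n$:
\begin{enumerate}
\item[(E)] Let $A'\subseteq A$ and $B'\subseteq B$ have size at most $q$.
Each graph on $A'$ is induced by $Q_b$ for some $b\notin B'$.
For each family of sets $A_b\subseteq A'$, $b\in B'$, there is $a\in A\setminus A'$
whose neighborhood in $A'$ in the graph $Q_b$ is $A_b$ for every $b\in B'$.
\item[(Q)] For every $b\in B$, the homomorphism densities of $K_2$ and $C_4$ in $Q_b$ are within $1/q$ of $1/2$ and $1/16$, respectively.
\end{enumerate}
Indeed, for fixed $q$, (E) fails with probability at most $n^{O(1)}(1-2^{-q^2})^{n-q}$, and
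(Q) fails with probability at most $ne^{-\Omega(n^2)}$ by Azuma's inequality, so the Borel-Cantelli lemma applies.
Fix such a sequence $(G_n)_{n\in\NN}$.

We claim that it is homogeneous with respect to the sets $X_a$, in any order.
These sets contain all but $O(n^2)$ of the more than $n^3$ vertices.
Consider an \EF{} game with a fixed number of rounds on $G_n$ and $G_{n'}$, where $n$ and $n'$ are large,
that starts with $p$ leaves from different sets $X_a$ in each graph.
The duplicator maintains a correspondence between subsets of the two sets $A$ and between subsets of the two sets $B$
that preserves the relation $aa'\in E(Q_b)$.
Initially, it matches the neighbors of the chosen leaves.
When the spoiler plays $a$, a leaf in $X_a$, $c_{aa'}$ or $b$,
the duplicator uses (E) to extend the correspondence to the at most two elements of $A\cup B$ involved.
She then plays the corresponding vertex, answering a new leaf by a new leaf.
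This strategy wins, which proves the claim.
By Lemma~\ref{lm-modeling}, the sequence has a limit modeling.

Now let $M$ be any limit modeling.
For large $n$, the set $A$ consists of the neighbors of the vertices of degree one, and
$B$ consists of the vertices at distance at least two from $A$.
So, $B$ is defined by a formula $\xi(y)$, and some vertex $v$ of $M$ satisfies $\xi$.
Suppose that $(G_n,v_n)$ converges to $(M,v)$ along a subsequence. Then $v_n\in B$ for all large $n$ in it.
Let $\eta(x,x';y)$ say that $x$ and $x'$ have degree one and that their neighbors are distinct and have a common neighbor adjacent to $y$.
For $x\in X_a$, $x'\in X_{a'}$ and $b\in B$, the formula $\eta(x,x';b)$ holds if and only if $aa'\in E(Q_b)$.

Let $W$ be the indicator function of $\eta(x,x';v)$ on $M^2$. It is symmetric and measurable.
By (Q), the densities of $K_2$ and $C_4$ in $W$ are $1/2$ and $1/16$.
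Hence, the integral operator with kernel $W$ has an eigenvalue at least $1/2$, and the fourth powers of its eigenvalues sum to $1/16$.
So, its only non-zero eigenvalue is $1/2$, with multiplicity one, which gives $\int W^2=1/4$.
This is impossible since $W^2=W$ and $\int W=1/2$.
\end{proof}

\end{document}
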